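\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,tcolorbox}
\usepackage[numbers,sort]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{Separating Integral and Fractional Online Matching\\ in 3-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online $3$-uniform hypergraph matching, each arriving vertex lists pairs of offline vertices and may take one pair that is still free.
Borst, Kashaev, and Koh (2025) showed that the optimal fractional competitive ratio is $\frac{e-1}{e+1}\approx 0.4621$.
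This was also the best known upper bound for integral algorithms.
Can randomization attain it, as it attains the fractional optimum in online bipartite matching?
We show that it cannot: no randomized integral algorithm is $0.458$-competitive, even with an additive constant and unlimited computation.
The proof has two parts.
First, we reduce the construction of hard instances to showing that a finite system of conditions on the ``prices'' of partially matched vertices has no solution.
Second, we show that the conditions shared by fractional and integral algorithms nearly determine the prices, and that the remaining prices fail on a triangle whose edges are offered one after another.
\end{abstract}

\section{Introduction}

A request often needs two resources at once.
A connecting passenger needs a seat on two flights, and a medical appointment needs both a doctor and a room.
A platform that serves such requests must choose among the feasible combinations before it sees later demand.
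Online matching in $3$-uniform hypergraphs models this task.
The resources are offline vertices, and each request is an online vertex that lists the pairs it can use.

When each request needs a single resource, the problem is online bipartite matching.
There it makes no difference to the competitive ratio whether requests can be split.
Fractional water-filling is $(1-\frac1e)$-competitive~\cite{KP00}, the randomized integral algorithm of Karp, Vazirani, and Vazirani~\cite{KVV90} has the same ratio, and both are optimal.

For pairs, Borst, Kashaev, and Koh~\cite{BKK25} settled the fractional problem.
Writing $y_u$ for the load of an offline vertex $u$, their algorithm allocates to a listed pair $\{a,b\}$ of minimum $e^{y_a}+e^{y_b}$ for as long as this sum is below $e+1$.
It is $\frac{e-1}{e+1}$-competitive, and they prove that no fractional algorithm does better.
The bound carries over to randomized integral algorithms, whose marginals form a fractional solution.
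Their work leaves open the converse: \emph{is there a randomized integral algorithm with the optimal fractional ratio?}
The next example shows one obstacle.

\begin{tcolorbox}[colback=gray!15,arc=0pt,boxrule=.5pt]
\textbf{Example.}
Take three unused offline vertices $a,b,c$.
Three online vertices request $\{a,c\}$, $\{b,c\}$, and $\{a,b\}$, in this order.
The optimal fractional algorithm allocates about $0.620$, $0.263$, and $0.163$ to them, for a total of $1.046$.
Any two of the pairs intersect, so no integral algorithm has these marginals.
\end{tcolorbox}

The example rules out a lossless rounding of one particular algorithm, which says nothing yet about the competitive ratio.
Indeed, water-filling cannot be rounded losslessly in bipartite graphs either~\cite{DJK13}.
On the example itself an integral algorithm can simply allocate less.
A separation has to show that every way of allocating less is punished on some continuation of the input.

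\subsection{Our Contributions}

\paragraph{A Separation.}
We answer the question in the negative.

\paragraph{Informal Theorem 1.}
\emph{No randomized integral algorithm for online $3$-uniform hypergraph matching is $0.458$-competitive.}

\bigskip

To our knowledge this is the first upper bound for the problem that uses integrality; see Table~\ref{tab:summary}.
We do not determine the optimal integral ratio, which lies between the $\frac13$ of the greedy algorithm and $0.458$.
Our instances contain triangles, so they also leave open the tripartite case.

\begin{table}[t]
\centering
\caption{Optimal competitive ratios for $k$-uniform hypergraphs under vertex arrivals.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\toprule
& Fractional & Integral, previously & \textbf{Integral, this paper}\\
\midrule
$k=2$ & $1-\frac1e$ & $1-\frac1e$ \cite{KVV90} & --\\
$k=3$ & $\frac{e-1}{e+1}\approx0.4621$ \cite{BKK25} & $\le\frac{e-1}{e+1}$ \cite{BKK25} & $\le 0.458$\\
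\bottomrule
\end{tabular}
\end{table}

\paragraph{From Prices to Hard Instances.}
Our adversary keeps a stock of offline vertices, sorted by how likely the algorithm is to have matched them.
It has a finite list of \emph{moves}, each of which appends a block of online vertices, consumes some stock, and produces some.
If each kind of stock has a price, then we can ask whether a move makes a profit for the adversary however the algorithm responds.

\paragraph{Informal Theorem 2.}
\emph{If every choice of prices admits a profitable move for the target ratio $\Gamma$, then no algorithm is $\Gamma$-competitive.}

\bigskip

The adversary prices each kind of stock by its scarcity and repeatedly plays a profitable move.
We therefore never have to write down the order of the moves.
See Section~\ref{sec:prices}.

\paragraph{Rigidity and the Triangle.}
Three of our four kinds of moves are equally effective against fractional algorithms.
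When $\Gamma$ is close to $\frac{e-1}{e+1}$, prices under which these moves are unprofitable cannot be far below the dual values of the optimal fractional algorithm.
The fourth move plays the example above on many triangles in parallel, and is profitable at all such prices.
See Section~\ref{sec:hardness}.

\subsection{Other Related Works}

\paragraph{Online Hypergraph Matching.}
The closest work is~\cite{BKK25}.
Its hard instance combines the upper triangular instance of~\cite{KVV90} with the edge-arrival instance of Gamlath, Kapralov, Maggiori, Svensson, and Wajc~\cite{GKMSW19}.
We take two ideas from it: running the triangular instance on disjoint pairs, and pairing heavily loaded vertices with lightly loaded ones.
Our proof does not rely on any of its theorems.
Tr\"obst and Udwani~\cite{TU24} study hyperedges of size $k$ that arrive one at a time.
They show that the fractional ratio is $\frac{1\pm o(1)}{\ln k}$ while the integral ratio is at most $\frac{2+o(1)}{k}$, which separates the two for large $k$.

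\paragraph{Integral versus Fractional Algorithms.}
Pashkovich and Snow~\cite{PS26} prove a separation for edge arrivals in graphs of maximum degree three.
Panigrahi and Zhang~\cite{PZ26} show that budgeted allocation with general bids does not admit the ratio $1-\frac1e$.
Buchbinder, Naor, and Wajc~\cite{BNW23} give conditions under which online rounding loses nothing.
The survey~\cite{HTW24} provides further background.

\paragraph{Techniques.}
Choosing actions by prices derived from a stock is the drift method of queueing control~\cite{TE92,Neely10}, and is akin to Blackwell's approachability theorem~\cite{Blackwell56}.
The constraint that the triangle exploits is the smallest odd-set inequality of Edmonds~\cite{Edmonds65}.

\section{Preliminaries}

An instance has a set of \emph{offline} vertices, known in advance, and a sequence of \emph{online} vertices.
An online vertex $v$ arrives with a list of pairs $\{a,b\}$ of offline vertices, each representing a hyperedge $\{v,a,b\}$.
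The algorithm may choose one listed pair in which both vertices are unmatched, and they then stay matched forever.
Let $\alg$ be the number of pairs chosen, and let $\opt$ be the size of a maximum matching of the hypergraph.

\begin{definition}[Competitive Ratio]
A randomized algorithm is $\Gamma$-competitive if there is a constant $C$ such that $\E[\alg]\ge\Gamma\cdot\opt-C$ on every fixed instance.
\end{definition}

Given an algorithm, we shall build a random instance step by step, using random choices that are independent of the algorithm's coins.
All probabilities and expectations are over both sources of randomness.
Every other decision in the construction, such as which move to play or when to stop, is a function of probabilities that concern the prefix already built.
These decisions are constants once the algorithm is fixed, and do not depend on the outcome of any coin.
Hence the construction is available to an oblivious adversary.

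Along with the instance we build a \emph{benchmark} matching $M$ of deterministic size.
The \emph{surplus} of the algorithm is:
\[
D=\E[\alg]-\Gamma\,|M|~.
\]
Since $\opt\ge|M|$, if $D<-C$ then some instance in the support has $\E[\alg]<\Gamma\cdot\opt-C$, where the last expectation is over the algorithm's coins only.

An offline vertex is \emph{fresh} if it has not appeared in any list.

\begin{definition}[Pool]
A \emph{pool} is a set of offline vertices not covered by $M$, determined by the random choices of the construction, whose size is deterministic.
Its \emph{level} is the expected fraction of its vertices that the algorithm has matched.
\end{definition}

Levels never decrease over time.
The union of disjoint pools of level at least $y$ has level at least $y$.
If we split a pool uniformly at random into parts of prescribed positive sizes, every part has the level of the pool.

\section{Sweeps and Moves}

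\subsection{Sweeps}

A \emph{gadget} is a set of two or three offline vertices with a \emph{designated pair}.
A sweep takes a deterministic number $n$ of disjoint gadgets, which are determined by the construction and not covered by $M$, and runs the upper triangular instance on their designated pairs.
See Algorithm~\ref{alg:sweep}.
The gadgets that remain at the end are its \emph{survivors}.
A sweep with $n=0$ does nothing.

\begin{algorithm}[t]
\caption{Sweep of $n$ gadgets with target $t\in(0,\infty]$}
\label{alg:sweep}
\smallskip
\textbf{For $i=1,2,\dots,n$:}
\begin{enumerate}
\item An online vertex $v_i$ arrives and lists the designated pairs of the $n-i+1$ remaining gadgets.
\item After the algorithm has decided, \emph{retire} a uniformly random remaining gadget.
Add the hyperedge formed by $v_i$ and its designated pair to $M$.
\item Let $\rho_i$ be the probability that the algorithm matches $v_i$.
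Stop if $z_i:=\sum_{j\le i}\frac{\rho_j}{n-j+1}\ge t$.
\end{enumerate}
\end{algorithm}

\begin{lemma}
\label{lem:sweep}
The number $n'$ of survivors is deterministic, and $|M|$ grows by $n-n'$.
Further:
\begin{enumerate}
\item For any property of gadgets that is determined before the sweep, the expected fraction of gadgets with that property is the same among all gadgets, among the survivors, and among the retired gadgets, whenever these groups are nonempty.
\item If $t<\infty$, then $n'\le e^{-t}n$ and $\E[\alg]$ grows by at most $(1-e^{-t})n+2$.
If also $n'>0$, the expected fraction of survivors whose designated pair was chosen during the sweep is at least~$t$.
\item Suppose that $t=\infty$, and that the expected fraction of gadgets whose designated pair is initially free of matched vertices is at most $q$.
Then $n'=0$ and $\E[\alg]$ grows by at most $(1-e^{-q})n+1$.
\end{enumerate}
\end{lemma}

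\begin{proof}
The stopping time depends only on the numbers $\rho_i$, so it is deterministic.
The gadgets retire in a uniformly random order that is independent of everything before the sweep.
This proves the first part.

Consider the $n-i+1$ gadgets offered to $v_i$, right after the algorithm's decision on $v_i$.
We claim that $z_i$ is the expected fraction of them whose designated pair has been chosen during the sweep.
Indeed, a pair can be chosen only once, so the decision on $v_i$ raises this expected fraction by $\frac{\rho_i}{n-i+1}$, and retiring a uniformly random gadget leaves it unchanged.

Let $A_i=\rho_1+\dots+\rho_i$.
For any $x\le A_j$ we have $x\le j$, and so $n+1-x\ge n-j+1$.
Therefore:
\begin{equation}
\label{eq:gain}
z_i\ \ge\ \sum_{j\le i}\int_{A_{j-1}}^{A_j}\frac{dx}{n+1-x}\ =\ \ln\frac{n+1}{n+1-A_i}~,
\qquad\text{i.e.,}\qquad
A_i\le(n+1)\big(1-e^{-z_i}\big)~.
\end{equation}

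Suppose that $t<\infty$ and that the sweep ends with $v_i$.
Then $z_{i-1}<t$, where $z_0=0$, and Eqn.~\eqref{eq:gain} gives $A_i\le A_{i-1}+1\le(1-e^{-t})n+2$.
If $n'=n-i>0$, the sweep stopped because $z_i\ge t$.
This gives the statement about the survivors.
It also gives $t\le\sum_{j\le i}\frac1{n-j+1}\le\ln\frac n{n'}$, that is, $n'\le e^{-t}n$.

Finally suppose that $t=\infty$.
A pair chosen during the sweep was free at its start, and the gadget offered to $v_n$ is uniformly random and independent of the initial state.
Hence $z_n\le q$, and the third part follows from Eqn.~\eqref{eq:gain}.
\end{proof}

\subsection{Moves}

Fix a target ratio $\Gamma\in(0,1)$, a grid $Y=\{\delta,2\delta,\dots,1\}$ with $\frac1\delta$ an integer, and two numbers $p,p'\in Y$ with $p+p'\le1$.
Also fix a batch size $N$.
The adversary maintains disjoint pools $(S_y)_{y\in Y}$, initially empty, with the invariant that \emph{a nonempty $S_y$ has level at least $y$}.
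To \emph{draw a batch at level $y\in Y$} is to remove $N$ uniformly random vertices from $S_y$.
A batch at level $0$ consists of $N$ fresh vertices.
There are four kinds of moves.

\paragraph{Relabel$(y)$,} for $y\in Y$ with $y\ge2\delta$.
Draw a batch at level $y$ and add it to $S_{y-\delta}$.

\paragraph{Close.}
Draw a batch at level $1$ and pair each of its vertices with a fresh vertex.
Sweep these pairs with target $\infty$.

\paragraph{Pair$(y,y')$,} for $y,y'\in\{0,\delta,\dots,1-\delta\}$, possibly equal.
Draw one batch at level $y$ and another at level $y'$, and pair them up.
Sweep the pairs with target $\delta$, and let $sN$ be the number of survivors.
Add the surviving vertices of the first batch to $S_{y+\delta}$, and those of the second to $S_{y'+\delta}$.

\paragraph{Triangle.}
This move consists of three sweeps.
\begin{enumerate}
\item Take $N$ pairs $\{a,c\}$ of fresh vertices and sweep them with target $p$.
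Let $sN$ be the number of survivors.
\item Add a fresh vertex $b$ to each survivor, designate $\{b,c\}$, and sweep with target $p'$.
Let $ss'N$ be the number of survivors, with $s'=0$ if $s=0$.
Add the vertex $a$ of every gadget retired in this sweep to $S_p$.
\item Designate $\{a,b\}$ in the remaining gadgets and sweep with target $\infty$.
Add their vertices $c$ to $S_{p+p'}$.
\end{enumerate}

\medskip

Table~\ref{tab:moves} assigns to each move a set of \emph{outcomes}, and to each outcome a \emph{cost} and a \emph{stock change} $\Delta\in\mathbb R^Y$.
Here $\one_y$ is the unit vector of $y\in Y$, and $\one_0=0$.

\begin{table}[t]
\centering
\caption{The moves, with all quantities measured per batch.}
\label{tab:moves}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Move & Outcomes & Cost & Stock change $\Delta$\\
\midrule
Relabel$(y)$ & unique & $0$ & $\one_{y-\delta}-\one_y$\\
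Close & unique & $-\Gamma$ & $-\one_1$\\
Pair$(y,y')$ & $0\le s\le e^{-\delta}$ & $1-e^{-\delta}-\Gamma(1-s)$ & $s(\one_{y+\delta}+\one_{y'+\delta})-\one_y-\one_{y'}$\\
Triangle & $0\le s\le e^{-p}$, & $1-e^{-p}+s(1-e^{-p'})$ & $s(1-s')\one_p+ss'\one_{p+p'}$\\
& $0\le s'\le e^{-p'}$ & $\quad+\,ss'(1-e^{p+p'-1})-\Gamma$ &\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}
\label{lem:moves}
Suppose that the pools hold enough vertices for a move.
Then the move preserves the invariant and uses at most $3N$ fresh vertices.
For one of its outcomes, it changes the vector of pool sizes by $N\Delta$ and increases the surplus by at most $N\cdot\mathrm{cost}+5$.
\end{lemma}

\begin{proof}
The counts of fresh vertices and the changes of the pool sizes can be read off the definitions.
The ranges of $s$ and $s'$ follow from Lemma~\ref{lem:sweep}(2).
Every vertex added to a pool is outside the pairs added to $M$.
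There is nothing more to check for Relabel.
In Close, all vertices of the batch are matched with probability one, so the algorithm gains nothing while $|M|$ grows by $N$.

Consider Pair$(y,y')$.
The bound on the surplus is Lemma~\ref{lem:sweep}(2).
Among the surviving vertices of the first batch, an expected fraction of at least $y$ was matched before the sweep, by Lemma~\ref{lem:sweep}(1).
An expected fraction of at least $\delta$ was matched during it, by Lemma~\ref{lem:sweep}(2).
No vertex is matched twice, so their level is at least $y+\delta$.
The second batch is symmetric.

Consider Triangle.
Say that a gadget is of the \emph{first type} if the algorithm chose its pair $\{a,c\}$ in the first sweep, and of the \emph{second type} if it chose $\{b,c\}$ in the second.
No gadget is of both types, because the two pairs share $c$.
By Lemma~\ref{lem:sweep}(1) and (2), the first type has expected fraction at least $p$ both among the gadgets retired in the second sweep and among its survivors.
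In particular, the vertices added to $S_p$ have level at least $p$.
The second type has expected fraction at least $p'$ among the survivors.

Thus an expected fraction of at least $p+p'$ of the gadgets that enter the third sweep are of one of the two types.
In each of these $c$ is matched, so the vertices added to $S_{p+p'}$ have level at least $p+p'$.
In each of them $a$ or $b$ is matched as well, so Lemma~\ref{lem:sweep}(3) applies to the third sweep with $q=1-p-p'$.
Over the three sweeps, $\E[\alg]$ therefore grows by at most:
\[
N\Big(1-e^{-p}+s\big(1-e^{-p'}\big)+ss'\big(1-e^{p+p'-1}\big)\Big)+5~.
\]
Each of the $N$ gadgets retires exactly once, so $|M|$ grows by $N$.
\end{proof}

The bound $q=1-p-p'$ is the only step that has no counterpart for fractional algorithms.
They can still allocate $\min\{1-p,1-p'\}$ to the third edge.

\section{From Prices to Hard Instances}
\label{sec:prices}

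\begin{definition}[Prices]
A \emph{price function} is a map $\alpha:Y\to[0,1]$, extended by $\alpha(0)=0$.
The \emph{net cost} of an outcome is $\mathrm{cost}-\sum_{y\in Y}\alpha(y)\Delta_y$.
A move is \emph{profitable} for $\alpha$ if all of its outcomes have negative net cost.
\end{definition}

\begin{theorem}
\label{thm:prices}
If every price function has a profitable move, then no randomized algorithm is $\Gamma$-competitive.
\end{theorem}

\begin{proof}
The largest net cost of a move, over its compact set of outcomes, is continuous in $\alpha$.
There are finitely many moves, and the price functions form a compact set.
Hence there is $\gamma>0$ such that every price function has a move all of whose outcomes have net cost at most $-\gamma$.

Let $L=32/\gamma$ and $N=\lceil20/\gamma\rceil$.
Write $x_y=|S_y|/N$.
In each step the adversary sets:
\[
\alpha(y)=\max\Big\{0,\,1-\frac{x_y}L\Big\}~,
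\]
and plays a move whose net costs for this $\alpha$ are all at most $-\gamma$.

\paragraph{Availability of Stock.}
We claim that $\alpha(y)\le1-\gamma$ for every $y\in Y$ at which the move draws a batch.
For Relabel$(y)$, this holds since $\alpha(y)-\alpha(y-\delta)\le-\gamma$.
For Close, it holds since $\alpha(1)-\Gamma\le-\gamma$.
For Pair$(y,y')$, the outcome $s=0$ gives $\alpha(y)+\alpha(y')\le\Gamma-\gamma$.
Triangle draws only fresh vertices.
By the claim, $x_y\ge\gamma L>2$ at these levels, so the move can be played.

\paragraph{Drift.}
Let $H(x)=\int_0^x\max\{0,1-u/L\}\,du$, and define the potential:
\[
\Psi=\frac DN-\sum_{y\in Y}H(x_y)~.
\]
We have $H'(x_y)=\alpha(y)$, and $H'$ is $\frac1L$-Lipschitz.
Thus $H(x_y+\Delta_y)\ge H(x_y)+\alpha(y)\Delta_y-\frac{\Delta_y^2}{2L}$.
Every outcome has $\sum_y|\Delta_y|\le4$.
By Lemma~\ref{lem:moves}, a step changes $\Psi$ by at most:
\[
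\mathrm{cost}+\frac5N-\sum_{y\in Y}\alpha(y)\Delta_y+\frac8L\ \le\ -\gamma+\frac\gamma4+\frac\gamma4\ =\ -\frac\gamma2~.
\]

\paragraph{Conclusion.}
Initially $\Psi=0$, and $H\le L/2$ always.
After $R$ steps we therefore have:
\[
D\le\frac N2\big(|Y|L-\gamma R\big)~.
\]
Given $C$, choose $R$ so that this is less than $-C$.
The construction needs at most $3NR$ offline vertices.
This number does not depend on the algorithm, so the offline side can be fixed before we consider the algorithm's behavior on it.
\end{proof}

\section{Hardness}
\label{sec:hardness}

\subsection{Roadmap}

\begin{theorem}
\label{thm:main}
No randomized algorithm for online $3$-uniform hypergraph matching is $0.458$-competitive.
\end{theorem}

Throughout this section, let:
\[
\Gamma=0.458~,\qquad \kappa=\frac{1-\Gamma}2=0.271~,\qquad p=0.61~,\qquad p'=0.243~.
\]
Let $\frac1\delta$ be a sufficiently large multiple of $1000$.
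The next two lemmas show that every price function has a profitable move.
Theorem~\ref{thm:main} then follows from Theorem~\ref{thm:prices}.

\begin{lemma}
\label{lem:rigid}
If no Relabel, Close, or Pair move is profitable for $\alpha$, then $\alpha(p)\ge0.215$ and $\alpha(p+p')\ge0.353$.
\end{lemma}

\begin{lemma}
\label{lem:triangle}
If $\alpha(p)\ge0.215$ and $\alpha(p+p')\ge0.353$, then Triangle is profitable for $\alpha$.
\end{lemma}

\subsection{Functions with Constrained Slopes}

Let $g$ be continuous, non-decreasing, and piecewise linear with finitely many pieces.
All but finitely many values $v$ in its range are attained at a unique point, at which $g$ has a positive derivative.
We call this derivative the \emph{slope at height $v$} and denote it by $\sigma(v)$.
Statements about $\sigma$ ignore the finitely many exceptional heights.
Let $\tau(v)=\min\{y:g(y)\ge v\}$.
For $v\le v'$ in the range of $g$, we have:
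\begin{equation}
\label{eq:time}
\tau(v')-\tau(v)\ge\int_v^{v'}\frac{du}{\sigma(u)}~,
\end{equation}
where the inequality accounts for the pieces on which $g$ is constant.

\begin{lemma}
\label{lem:slopes}
Let $0<\mu<\frac12$.
Suppose that such a function $g$ on $[0,T]$ satisfies $g(0)=\mu$ and $g(T)\ge1-\mu$, and that:
\begin{equation}
\label{eq:slopes}
\sigma(v)+\sigma(v')\le v+v'\qquad\text{for all $v,v'\in(\mu,1-\mu)$ with $v+v'\le1$}~.
\end{equation}
For $w\in(\mu,\frac12)$, let $\lambda=\frac{w^2}{1-2w}$ and:
\[
B(w)=(1+\lambda)T-\lambda\ln\frac w\mu-(1+\lambda)\ln\frac{1-\mu}{1-w}~.
\]
Then:
\[
\tau\Big(\frac12\Big)\le B(w)-\frac12~,
\qquad
\tau(1-w)\le B(w)-\lambda\ln\frac{1-w}w~.
\]
\end{lemma}

\begin{proof}
For $v\in(\mu,\frac12)$, Eqn.~\eqref{eq:slopes} with $v'=v$ and with $v'=1-v$ gives:
\[
\sigma(v)\le v~,\qquad \sigma(1-v)\le1-\sigma(v)~.
\]
Since $\tau(1-\mu)\le T$, Eqn.~\eqref{eq:time} and the second inequality show that for any $u\in[\mu,\frac12]$:
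\begin{equation}
\label{eq:top}
\tau(1-u)\le T-\int_\mu^u\frac{dv}{1-\sigma(v)}~.
\end{equation}
Eqn.~\eqref{eq:time} also gives $\tau(\frac12)\ge\int_\mu^{1/2}\frac{dv}{\sigma(v)}$.
Let $h(x)=\frac1x+\frac1{1-x}$.
Combining with the case $u=\frac12$ of Eqn.~\eqref{eq:top}:
\begin{equation}
\label{eq:budget}
0\le T-\int_\mu^{1/2}h\big(\sigma(v)\big)\,dv~.
\end{equation}

Add $\lambda$ times Eqn.~\eqref{eq:budget} to Eqn.~\eqref{eq:top}.
With $\psi(x)=\frac\lambda x+\frac{1+\lambda}{1-x}$, we get:
\begin{equation}
\label{eq:combined}
\tau(1-u)\le(1+\lambda)T-\int_\mu^u\psi\big(\sigma(v)\big)\,dv-\lambda\int_u^{1/2}h\big(\sigma(v)\big)\,dv~.
\end{equation}
Since $1+\lambda=\frac{(1-w)^2}{1-2w}$, the function $\psi$ decreases on $(0,w]$ and increases on $[w,1)$, and its minimum is $\psi(w)=\frac1{1-2w}$.
Using $\sigma(v)\le v$:
\[
\int_\mu^w\psi\big(\sigma(v)\big)\,dv\ge\int_\mu^w\psi(v)\,dv=(1+\lambda)T-B(w)~.
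\]

For the first bound, take $u=\frac12$ in Eqn.~\eqref{eq:combined} and use $\int_w^{1/2}\psi(\sigma(v))\,dv\ge(\frac12-w)\psi(w)=\frac12$.
For the second, take $u=w$.
As $h$ decreases on $(0,\frac12]$, the last integral in Eqn.~\eqref{eq:combined} is at least $\int_w^{1/2}h(v)\,dv=\ln\frac{1-w}w$.
\end{proof}

We remark that Eqn.~\eqref{eq:budget} already implies $\ln\frac{1-\mu}\mu\le T$.
For $\mu=\frac{1-\Gamma}2$ and $T=1$ this reads $\Gamma\le\frac{e-1}{e+1}$, the bound of~\cite{BKK25}.
Lemma~\ref{lem:slopes} measures how much freedom is left when $\Gamma$ is slightly smaller.

\subsection{Rigidity of Prices: Proof of Lemma~\ref{lem:rigid}}

Let $f(y)=\alpha(y)+\kappa$ on $Y\cup\{0\}$, and extend $f$ to $[0,1]$ by linear interpolation.
Then $f(0)=\kappa$.
Since no Relabel move is profitable and $\alpha\ge0$, the function $f$ is non-decreasing.
Since Close is not profitable, $f(1)\ge\Gamma+\kappa=1-\kappa$.

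\paragraph{Slopes.}
For Pair$(y,y')$, write $F=f(y)+f(y')$ and $F^+=f(y+\delta)+f(y'+\delta)$.
By $2\kappa=1-\Gamma$, the net cost of outcome $s$ equals:
\[
F-e^{-\delta}+s\big(1-F^+\big)~.
\]
The move is not profitable, so this is non-negative at $s=0$ or at $s=e^{-\delta}$.
In other words:
\begin{equation}
\label{eq:pair}
e^\delta F\ge\min\big\{1,F^+\big\}~.
\end{equation}
Take heights $v,v'\in(\kappa,1-\kappa)$ that are not values of $f$ at grid points and satisfy $v+v'\le e^{-\delta}$.
Choose grid points $y,y'$ with $f(y)<v<f(y+\delta)$ and $f(y')<v'<f(y'+\delta)$.
Then $e^\delta F<1$, and Eqn.~\eqref{eq:pair} gives $F^+\le e^\delta F$.
The slopes of $f$ at heights $v$ and $v'$ therefore sum to:
\[
\frac{F^+-F}\delta\le\frac{e^\delta-1}\delta F\le e^\delta(v+v')~.
\]

\paragraph{Rescaling.}
Define $g(y)=e^\delta f(e^{-\delta}y)$ on $[0,e^\delta]$.
Its slope at height $e^\delta v$ is the slope of $f$ at height $v$.
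Hence $g$ satisfies the assumptions of Lemma~\ref{lem:slopes} with $\mu=e^\delta\kappa$ and $T=e^\delta$.

\paragraph{Bounds.}
Apply Lemma~\ref{lem:slopes} with $w=\frac25$ for the first bound and $w=\frac38$ for the second.
At $\mu=0.271$ and $T=1$, the two bounds are less than $0.63799$ and $0.85196$ respectively; see Appendix~\ref{app:numerics}.
They are continuous in $\mu$ and $T$, so for sufficiently small $\delta$:
\[
\tau\Big(\frac12\Big)\le0.638~,\qquad\tau\Big(\frac58\Big)\le0.853~.
\]
Further, Eqn.~\eqref{eq:time} and $\sigma(v)\le v$ give:
\[
\tau(0.4861)\le\tau\Big(\frac12\Big)-\ln\frac{0.5}{0.4861}\le0.638-0.028=0.61~.
\]
Thus $g(p)\ge0.4861$ and $g(p+p')\ge0.625$.
By monotonicity, $f(y)\ge f(e^{-\delta}y)=e^{-\delta}g(y)$.
For sufficiently small $\delta$ we conclude that:
\[
\alpha(p)\ge0.4861\,e^{-\delta}-0.271\ge0.215~,
\qquad
\alpha(p+p')\ge0.625\,e^{-\delta}-0.271\ge0.353~.
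\]
The required bound on $\delta$ does not depend on $\alpha$.
\qed

\subsection{Profit of the Triangle: Proof of Lemma~\ref{lem:triangle}}

By Table~\ref{tab:moves}, the net cost of outcome $(s,s')$ is:
\[
1-e^{-p}-\Gamma+s\Big(1-e^{-p'}-(1-s')\,\alpha(p)+s'\big(1-e^{p+p'-1}-\alpha(p+p')\big)\Big)~.
\]
It is affine in each of $s$ and $s'$, so it suffices to check the corners of the set of outcomes.
We use $e^{-p}>0.54335$, $e^{-p-p'}>0.42613$, $e^{-p}-e^{-p-p'}>0.11721$, and $e^{-1}>0.36787$.

\paragraph{Case 1:}
$s=0$, i.e., the algorithm holds back on the first edge.
The net cost is:
\[
1-\Gamma-e^{-p}<0.542-0.54335<0~.
\]

\paragraph{Case 2:}
$s=e^{-p}$ and $s'=0$, i.e., the algorithm holds back on the second edge.
The net cost is:
\[
1-\Gamma-e^{-p-p'}-e^{-p}\alpha(p)<0.542-0.42613-0.54335\cdot0.215<-0.0009~.
\]

\paragraph{Case 3:}
$s=e^{-p}$ and $s'=e^{-p'}$, i.e., the algorithm keeps up on both edges and runs out of room on the third.
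The net cost is:
\begin{align*}
&1-\Gamma-e^{-1}-\big(e^{-p}-e^{-p-p'}\big)\alpha(p)-e^{-p-p'}\alpha(p+p')\\
&\qquad<0.542-0.36787-0.11721\cdot0.215-0.42613\cdot0.353<-0.0014~.
\end{align*}

Hence every outcome has negative net cost.
\qed

\appendix

\section{Missing Calculations in Section~\ref{sec:hardness}}
\label{app:numerics}

We evaluate the bounds of Lemma~\ref{lem:slopes} at $\mu=0.271$ and $T=1$, using:
\begin{gather*}
\ln\tfrac{400}{271}>0.389345~,\qquad
\ln\tfrac{729}{600}>0.194744~,\\
\ln\tfrac{375}{271}>0.324807~,\qquad
\ln\tfrac{729}{625}>0.153922~,\qquad
\ln\tfrac53>0.510825~.
\end{gather*}
For $w=\frac25$ we have $\lambda=\frac45$, and:
\[
B(w)-\frac12=1.3-0.8\ln\frac{400}{271}-1.8\ln\frac{729}{600}<1.3-0.311476-0.350539<0.63799~.
\]
For $w=\frac38$ we have $\lambda=\frac9{16}$, and:
\begin{align*}
B(w)-\lambda\ln\frac{1-w}w
&=\frac{25}{16}-\frac9{16}\ln\frac{375}{271}-\frac{25}{16}\ln\frac{729}{625}-\frac9{16}\ln\frac53\\
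&<1.5625-0.182703-0.240503-0.287339<0.85196~.
\end{align*}

\end{document}
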